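\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[text={16cm,24cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}{\underline{X}}
\newcommand{\up}{\overline{X}}

\title[Absence of draws in generalized percolation games]{A short proof that generalized percolation games on the square lattice have no draws, and that the associated probabilistic cellular automata are ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices and directed edges of $\Z^{2}$ are independently labeled \emph{trap}, \emph{target} or \emph{open}, and two players alternately push a token one step north or east, seeking targets and avoiding traps. Bhasin, Karmakar, Podder and Roy proved, by constructing weight functions, that this game almost surely does not end in a draw when its parameters lie in certain regimes. We give a short proof that applies to \emph{all} values of the parameters, except those for which the entire board is open. Ergodicity of the associated probabilistic cellular automata follows. The proof uses no weight function. It compares two mirror-image boundary conditions, in the spirit of Gray's work on attractive spin systems, and relies on Harris' inequality and the ergodic theorem.
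\end{abstract}

\subjclass[2020]{91A46, 60K35, 82B43, 37B15}
\keywords{percolation games; probability of draw; probabilistic cellular automata; ergodicity; Harris' inequality}

\maketitle

\section{Introduction}\label{sec:intro}
In oriented bond percolation on $\Z^{2}$, each edge pointing north or east is closed with probability $r$, and for small $r$ there are infinite directed paths of open edges (see \cite{durrett}). Suppose now that two opponents build a path together, choosing its steps alternately, and that a player with no open edge available loses. An infinite path may exist, and yet one of the players may be able to steer the other into a dead end. If neither can do so, the game is a \emph{draw}. Does this happen with positive probability?

Games of this kind were introduced by Holroyd, Marcovici and Martin \cite{HMM}, who placed traps and targets on the vertices and showed that there are no draws. Bhasin, Karmakar, Podder and Roy \cite{BKPR} allowed labels on the edges as well. Their main theorem excludes draws when the densities $p$, $q$ and $r$ of vertex traps, vertex targets and edge traps are small and satisfy one of four systems of polynomial inequalities. A second theorem treats three regimes of the game in which only the edges are labeled. For the game of the previous paragraph, it requires $r>0.157175$. Their proofs consist of long computations with weight functions tailored to the various regimes.

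We prove both theorems by a single argument, which occupies \S\ref{sec:proof}, and which needs neither the smallness assumptions nor the inequalities. In particular, the game described above has no draws for any $r>0$.

\subsection{The associated probabilistic cellular automata}
The outcomes of the games started on one diagonal of $\Z^{2}$ are obtained from those on the next diagonal by a random local rule, that is, by one step of a \emph{probabilistic cellular automaton} (PCA). When there are no draws, this PCA forgets its initial configuration. We therefore also recover the ergodicity theorem of \cite{BKPR}, again without restrictions on the parameters.

\subsection{Organization of the paper}
The games and the PCAs are defined in \S\ref{sec:games} and \S\ref{sec:PCA}, where Theorems~\ref{thm:generalized}, \ref{thm:bond} and \ref{thm:PCA} are stated. Earlier work, and what we borrow from it, is discussed in \S\ref{sec:literature}. In \S\ref{sec:rules} the game rules are written as a monotone recurrence. In \S\ref{sec:reduction} the three theorems are reduced to Theorem~\ref{thm:main}, which is proved in \S\ref{sec:proof}.

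\section{Description of the games and the main results}\label{sec:games}
It is convenient to work with one board that includes both games of \cite{BKPR}. Each vertex of $\Z^{2}$ is a \emph{trap}, a \emph{target} or \emph{open} with probabilities $p$, $q$ and $1-p-q$. Each directed edge, from $(x,y)$ to $(x+1,y)$ or to $(x,y+1)$, is a trap, a target or open with probabilities $r$, $s$ and $1-r-s$. All labels are independent, and both players see all of them.

The players alternately move a token along a directed edge. The mover loses if the edge is a trap and wins if it is a target. If the edge is open, she loses if the vertex she arrives at is a trap and wins if it is a target. Otherwise, play continues. As in \cite{HMM,BKPR}, a game that starts at a trap counts as a win for the first player, and one that starts at a target counts as a loss. The game is a \emph{draw} if neither player has a winning strategy.

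The case $s=0$ is the \emph{generalized percolation game}, and the case $p=q=0$ is the \emph{bond percolation game}. The next two statements contain Theorems~1 and 2 of \cite{BKPR}, respectively.

\begin{theorem}\label{thm:generalized}
Whenever $p+q+r>0$, the generalized percolation game is a draw with probability $0$.
\end{theorem}

\begin{theorem}\label{thm:bond}
Whenever $r+s>0$, the bond percolation game is a draw with probability $0$.
\end{theorem}

\section{Description of the probabilistic cellular automata}\label{sec:PCA}
Let $\widehat{F}$ be the following PCA on $\{W,L,D\}^{\Z}$, where the letters stand for win, loss and draw. To update the cell $x$, sample a fresh vertex label and two fresh edge labels, the edges being thought of as leading to the cells $x$ and $x+1$. The new state is $W$ if the vertex is a trap, and $L$ if it is a target. If the vertex is open, the new state is
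\begin{enumerate}
\item $W$, if some edge is a target or some open edge leads to an $L$;
\item failing that, $D$, if some open edge leads to a $D$;
\item $L$ in all remaining cases.
\end{enumerate}
All cells are updated simultaneously and independently. The restriction of $\widehat{F}$ to $\{W,L\}^{\Z}$ is a PCA $F$, and $\widehat{F}$ is its \emph{envelope} in the sense of \cite{BMM}. For $s=0$ these are the PCAs $G_{p,q,r}$ and $\widehat{G}_{p,q,r}$ of \cite{BKPR}, and for $p=q=0$ they are $E_{r,s}$ and $\widehat{E}_{r,s}$.

A PCA is \emph{ergodic} if it has a unique stationary distribution, and converges weakly to it from every initial distribution. The following contains Theorem~3 of \cite{BKPR}.

\begin{theorem}\label{thm:PCA}
Whenever $p+q+r+s>0$, both $F$ and $\widehat{F}$ are ergodic, and the stationary distribution of $\widehat{F}$ is supported on $\{W,L\}^{\Z}$.
\end{theorem}

\section{A brief review of related work}\label{sec:literature}
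Weight functions were introduced in \cite{HMM} for the case $r=s=0$, and we take from that paper the passage between the games and the PCAs. Bresler, Guo and Polyanskiy \cite{BGP} found such functions by computer for noisy NAND automata with small noise. Casse, Marcovici and Poutrel \cite{CMP}, building on \cite{casse}, gave a shorter proof for $r=s=0$ (with $p,q\leqslant 1/2$) by computing the drift of the boundary of a region free of draws. All these methods rest on explicit local computations.

In method, the closest earlier work is that of Gray \cite{gray82}, who proved uniqueness of the invariant measure for attractive or repulsive nearest-neighbour spin systems on $\Z$ with strictly positive rates; see \cite{gray87} for discrete time. The general scheme below is his: one starts the system from a step configuration, follows the \emph{edge} separating the two extremal evolutions, and makes use of the noise where edges meet. In particular, Lemma~\ref{lem:cut} is a discrete-time form of his edge property. Correlation inequalities are also a standard tool in that setting. What we offer is a brief implementation of the scheme, with just two edges, which applies to the games even when some transition probabilities of $F$ vanish, as they do for $p=0$. No result of the papers mentioned in this section is used in our proofs.

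\section{Game rules as a monotone recurrence}\label{sec:rules}
Let $S_{k}=\{(x,y):x+y=k\}$, and order each diagonal $S_{k}$ from left to right by the \emph{position} $x-y$. The \emph{children} of $v=(x,y)$ are $v_{-}=(x,y+1)$ and $v_{+}=(x+1,y)$, and $v$ is a \emph{parent} of each of them.

Call the player who moves from the even diagonals Alice, and her opponent Bob. Write $1$ for a win for Alice and $0$ for a win for Bob. For $v$ on an even diagonal, define the \emph{gate} $g_{v}:[0,1]^{2}\rightarrow[0,1]$ by
\[
g_{v}(a_{-},a_{+})=
\begin{cases}
1 & \text{if $v$ is a trap},\\
\max(b_{-},b_{+}) & \text{if $v$ is open},\\
0 & \text{if $v$ is a target},
\end{cases}
\qquad
b_{\pm}=
\begin{cases}
0 & \text{if the edge $(v,v_{\pm})$ is a trap},\\
a_{\pm} & \text{if it is open},\\
1 & \text{if it is a target}.
\end{cases}
\]
On odd diagonals, interchange $0$ and $1$ in this definition and replace $\max$ by $\min$. The gates map $\{0,1\}^{2}$ to $\{0,1\}$ and have the following properties.
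\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} They are independent. Their joint law is invariant under translation by $(1,-1)$, and under the reflection $(x,y)\mapsto(y,x)$, which exchanges left and right.
\item\label{G2} Each $g_{v}$ is non-decreasing in its two arguments. It is also non-decreasing in each of the three labels defining it, if the values of each label are ordered from worst to best for Alice.
\item\label{G3} If $p+q+r+s>0$, there is $c>0$ such that, of any two consecutive diagonals, one has $\Prob[g_{v}\equiv1]=c$ at all its vertices and the other has $\Prob[g_{v}\equiv0]=c$ at all its vertices.
\end{enumerate}
For \ref{G3}, take $c=\max(\alpha,\beta)$, where $\alpha=p+(1-p-q)(2s-s^{2})$ and $\beta=q+(1-p-q)r^{2}$. These are the probabilities of $g_{v}\equiv1$ and of $g_{v}\equiv0$ on even diagonals, and they are interchanged on odd diagonals.

Any boundary values on $S_{n}$ extend uniquely to a \emph{solution} of
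\begin{equation}\label{eq:rec}
X(v)=g_{v}\big(X(v_{-}),X(v_{+})\big),\qquad v\in S_{k},\ k<n.
\end{equation}
Let $\lo_{n}$ and $\up_{n}$ be the solutions that are identically $0$ and identically $1$ on $S_{n}$. By \ref{G2}, every solution with boundary values on $S_{n}$ satisfies
\begin{equation}\label{eq:sandwich}
\lo_{n}\leqslant X\leqslant\up_{n}.
\end{equation}
In particular, as $n\rightarrow\infty$, $\lo_{n}$ increases to a limit $\lo$ and $\up_{n}$ decreases to a limit $\up\geqslant\lo$.

\begin{lemma}\label{lem:draw}
The game started at $v$ is a draw if and only if $\lo(v)\neq\up(v)$.
\end{lemma}
\begin{proof}
By backward induction, $\lo_{n}(v)=1$ exactly when Alice can force a win in the game in which reaching $S_{n}$ along an open edge counts as a win for Bob. The plays consistent with a winning strategy in the original game form a finitely branching tree with no infinite branch, and such a tree is finite by K\H{o}nig's lemma. So Alice has a winning strategy if and only if $\lo(v)=1$. Likewise, Bob has one if and only if $\up(v)=0$.
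\end{proof}

\section{Proofs of Theorems~\ref{thm:generalized}, \ref{thm:bond} and \ref{thm:PCA}, assuming Theorem~\ref{thm:main}}\label{sec:reduction}

\begin{theorem}\label{thm:main}
If $p+q+r+s>0$, then $\lo=\up$ on $S_{0}$ almost surely.
\end{theorem}

Theorems~\ref{thm:generalized} and \ref{thm:bond} are immediate from this and Lemma~\ref{lem:draw}, since the probability of a draw does not depend on the initial vertex.

\begin{proof}[Proof of Theorem~\ref{thm:PCA}]
Identify $(x,k-x)\in S_{k}$ with $x\in\Z$. Encode $W,D,L$ as $1,\frac12,0$ on even diagonals and as $0,\frac12,1$ on odd ones. Then \eqref{eq:rec} is the update rule of $\widehat{F}$. Hence, if the boundary values on $S_{n}$ have law $\nu$ and are independent of the board, the solution on $S_{0}$ has law $\widehat{F}^{n}\nu$. By \eqref{eq:sandwich} and Theorem~\ref{thm:main}, for every $\nu$ these laws converge weakly to the law $\mu$ of the configuration encoded by $\lo$ on $S_{0}$, which contains no $D$. Since $\widehat{F}$ is weakly continuous, $\mu$ is stationary, and the convergence shows that no other law is stationary. Restricting to $\{W,L\}^{\Z}$ gives the claim for $F$.
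\end{proof}

\section{The proof of Theorem~\ref{thm:main} by crossing two interfaces}\label{sec:proof}

\subsection{The principal ideas}
Let $n\geqslant1$ be odd, so that no vertex of $S_{n}$ has position $0$. Let $Y$ be the solution whose boundary values on $S_{n}$ are $0$ at negative positions and $1$ at positive positions. Let $Z$ be the solution with the opposite boundary values. The reflection in \ref{G1} exchanges $Y$ and $Z$. We write $\wedge$ and $\vee$ for pointwise minimum and maximum.

Each of $Y$ and $Z$ consists of $\lo_{n}$ and $\up_{n}$ joined along an interface (Lemma~\ref{lem:cut}). The function $Y\wedge Z$ can depart from $\lo_{n}$ only after the two interfaces cross, and constant gates at the \emph{last} crossing remove the discrepancy (Lemma~\ref{lem:crossing}). So $Y\wedge Z$ essentially equals $\lo_{n}$ with probability bounded below, whatever $Y$ and $Z$ may be. On the other hand, Harris' inequality will show that, with probability bounded below, the two interfaces end on opposite sides of a long block. In that case $Y\wedge Z=\up_{n}$ on the block, or else $Y\vee Z=\lo_{n}$ on it. These facts are incompatible if $\lo$ and $\up$ have different densities.

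Besides Birkhoff's ergodic theorem, we use only Harris' inequality \cite{harris}, in the form given in \cite[Theorem~2.1]{EPW}: if the events $A$ and $B$ are both increasing, or both decreasing, in finitely many independent real random variables, then $\Prob[A\cap B]\geqslant\Prob[A]\Prob[B]$. By \ref{G2}, every value of $Y$ and of $Z$ is a non-decreasing function of finitely many labels.

\subsection{Three lemmas}

\begin{lemma}\label{lem:cut}
For every $k\leqslant n$, the diagonal $S_{k}$ can be cut between two neighbouring vertices so that $Y=\lo_{n}$ to the left of the cut and $Y=\up_{n}$ to its right. The same is true of $Z$, with left and right exchanged and with a cut of its own.
\end{lemma}
\begin{proof}
This holds for $k=n$. Given a cut of $S_{k+1}$, exactly one vertex $v\in S_{k}$ has a child on each side of it. By \eqref{eq:rec}, $Y=\lo_{n}$ to the left of $v$ and $Y=\up_{n}$ to the right of $v$. The values $\lo_{n}(v)\leqslant Y(v)\leqslant\up_{n}(v)$ all lie in $\{0,1\}$, so $Y(v)$ equals one of the other two, and we cut next to $v$ accordingly. The claim for $Z$ is the mirror image.
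\end{proof}

\begin{lemma}\label{lem:crossing}
Let $I\subset S_{0}$ be finite, and let $T$ be the finite set consisting of $I$ and its descendants in $S_{1},\ldots,S_{n}$. Given the values of $Y$ and $Z$ on $T$, the conditional probability that $Y\wedge Z=\lo_{n}$ at all but at most one vertex of $I$ is at least $c^{2}$. The same holds for $Y\vee Z$ and $\up_{n}$.
\end{lemma}
\begin{proof}
Put $M=Y\wedge Z$, so that $M\geqslant\lo_{n}$, with equality on $S_{n}$. Call $v\in T\setminus S_{n}$ a \emph{crossing} if the pairs $(Y(v_{-}),Y(v_{+}))$ and $(Z(v_{-}),Z(v_{+}))$ are $(0,1)$ and $(1,0)$, in some order. At any other vertex of $T\setminus S_{n}$ the two pairs are comparable, so $M$ satisfies \eqref{eq:rec} there, because the gate is monotone. If there is no crossing, it follows that $M=\lo_{n}$ on $T$.

Otherwise, let $v\in S_{k}$ be a crossing with $k$ minimal. As $Y\neq Z$ at both children of $v$, we have $\lo_{n}=0$ and $\up_{n}=1$ at both. Since $Y(v_{-})\neq Y(v_{+})$ and $Z(v_{-})\neq Z(v_{+})$, both cuts of $S_{k+1}$ must pass between $v_{-}$ and $v_{+}$. Thus $v$ is the only crossing in $S_{k}$, and $M=\lo_{n}$ on the whole of $S_{k+1}$. Consequently, within $T$, the functions $M$ and $\lo_{n}$ can differ on $S_{k}$ only at $v$. If $k=0$, we are done. If $k\geqslant1$, they can differ on $T\cap S_{k-1}$ only at the parents of $v$.

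By \ref{G3}, choose $j\in\{k-1,k\}$ so that the gates on $S_{j}$ are identically $1$ with probability $c$. Among the one or two exceptional vertices of $T\cap S_{j}$ just described, let $J$ be the set of those with $M=1$; where $M=0$, we automatically have $\lo_{n}=0$. If $g_{w}\equiv1$ for all $w\in J$, then $M=\lo_{n}$ on $T\cap S_{j}$. Since no diagonal of smaller index contains a crossing, $M=\lo_{n}$ on $I$ in that case.

The set $J$ is determined by the values of $Y$ and $Z$ on $T$. Prescribing these values imposes a separate constraint on each gate, namely that \eqref{eq:rec} hold at its vertex for both $Y$ and $Z$. The gates therefore remain independent under the conditioning. For $w\in J$ we have $Y(w)=Z(w)=1$, so the gate $g_{w}\equiv1$ satisfies its constraint, and its conditional probability is at least $c$. As $|J|\leqslant2$, the first claim follows. The second is proved by interchanging the roles of $0$ and $1$.
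\end{proof}

The last lemma says that a small shift of the boundary condition is eventually forgotten. For $i\in\Z$, let $Y^{(i)}$ be the solution whose boundary values on $S_{n}$ are $0$ at positions below $2i$ and $1$ at positions above $2i$. Thus $Y^{(0)}=Y$.

\begin{lemma}\label{lem:merge}
The probability $d_{n}$ that $Y^{(0)}$ and $Y^{(1)}$ differ somewhere on $S_{0}$ tends to $0$ as $n\rightarrow\infty$.
\end{lemma}
\begin{proof}
Let $N_{k}$ be the number of vertices of $S_{k}$ at which they differ. For a fixed $v\in S_{k}$, translation invariance and the monotonicity of $Y^{(i)}(v)$ in $i$ give
\[
\Ex[N_{k}]=\sum_{i\in\Z}\Prob\big[Y^{(i)}(v)\neq Y^{(i+1)}(v)\big]\leqslant1.
\]
Since $N_{k}=0$ implies $N_{k-1}=0$, Markov's inequality yields $\Prob[1\leqslant N_{k}\leqslant m]\geqslant d_{n}-1/m$ for $1\leqslant k\leqslant n$ and any integer $m\geqslant1$. The vertices counted by $N_{k}$ have at most $2N_{k}$ parents, and $N_{k-1}=0$ if the gates at all these parents are constant. The gates on $S_{k-1}$ are independent of the two solutions on $S_{k}$, so
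\[
\Prob[N_{k}>0,\ N_{k-1}=0]\geqslant c^{2m}(d_{n}-1/m).
\]
These $n$ events are disjoint, whence $d_{n}\leqslant 1/m+1/(nc^{2m})$. Let $n\rightarrow\infty$, and then $m\rightarrow\infty$.
\end{proof}

\subsection{Conclusion of the proof}
Suppose that Theorem~\ref{thm:main} fails. Then there is a $\theta$ with
\[
\Prob[\lo(0,0)=1]<\theta<\Prob[\up(0,0)=1].
\]
Put $\delta=c^{2}/40$, and note that $c^{2}(1/9-3\delta)>\delta$. For a finite set $B\subset S_{0}$ and a function $X$, write $X(B)=\sum_{v\in B}X(v)$. The restrictions of $\lo$ and $\up$ to $S_{0}$ are stationary ergodic sequences, since they are functions of the independent labels that commute with translation by $(1,-1)$. Recall also that $\lo_{n}\leqslant\lo$ and $\up_{n}\geqslant\up$. By the ergodic theorem, there is thus an odd $\ell$ such that, with $t=\theta\ell$,
\begin{equation}\label{eq:blocks}
\Prob[\lo_{n}(B)\geqslant t-1]\leqslant\delta\quad\text{and}\quad\Prob[\up_{n}(B)\leqslant t+1]\leqslant\delta
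\end{equation}
for every block $B$ of $\ell$ consecutive vertices of $S_{0}$, and \emph{every} $n$.

Let $I$ be the block of this length centred at the origin, and let $I_{-}$ and $I_{+}$ be the blocks of the same length immediately to its left and right. Set $\pi_{\pm}=\Prob[Y(I_{\pm})\geqslant t]$. By translation invariance, $\pi_{-}=\Prob[Y^{(2\ell)}(I_{+})\geqslant t]$, and so $\pi_{+}-\pi_{-}\leqslant2\ell d_{n}$. Using Lemma~\ref{lem:merge}, fix an odd $n$ with $2\ell d_{n}\leqslant1/3$. Then $\pi_{-}\geqslant1/3$ or $\pi_{+}\leqslant2/3$.

Suppose first that $\pi_{-}\geqslant1/3$. By reflection, $\Prob[Z(I_{+})\geqslant t]=\pi_{-}$, so Harris' inequality gives
\[
\Prob[Y(I_{-})\geqslant t,\ Z(I_{+})\geqslant t]\geqslant1/9.
\]
By \eqref{eq:blocks}, outside an event of probability at most $3\delta$ we have $\lo_{n}(I_{-})<t$, $\lo_{n}(I_{+})<t$ and $\up_{n}(I)\geqslant t$. When all five inequalities hold, $Y$ differs from $\lo_{n}$ somewhere on $I_{-}$, and $Z$ differs from $\lo_{n}$ somewhere on $I_{+}$. Lemma~\ref{lem:cut} then forces $Y=Z=\up_{n}$ on $I$. Therefore
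\[
\Prob[(Y\wedge Z)(I)\geqslant t]\geqslant1/9-3\delta.
\]
This event is determined by $Y$ and $Z$ on $I$, so Lemma~\ref{lem:crossing} yields
\[
\Prob[\lo_{n}(I)\geqslant t-1]\geqslant c^{2}(1/9-3\delta)>\delta,
\]
contradicting \eqref{eq:blocks}.

The case $\pi_{+}\leqslant2/3$ is the same with $0$ and $1$ interchanged. The decreasing events $\{Y(I_{+})<t\}$ and $\{Z(I_{-})<t\}$ occur together with probability at least $1/9$. If, in addition, $\up_{n}(I_{\pm})\geqslant t$ and $\lo_{n}(I)<t$, then Lemma~\ref{lem:cut} forces $Y=Z=\lo_{n}$ on $I$. Hence $\Prob[(Y\vee Z)(I)<t]\geqslant1/9-3\delta$, and Lemma~\ref{lem:crossing} yields $\Prob[\up_{n}(I)\leqslant t+1]>\delta$. This again contradicts \eqref{eq:blocks}, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
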